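\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\MST}{\mathit{MST}}

\title{Instance-Optimal Degree, Diameter and Weight\\ in Euclidean Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arya et al.\ initiated in STOC'95 the study of Euclidean $(1+\eps)$-spanners that have small degree, hop-diameter and weight at the same time. Solomon and Elkin, and then Elkin and Solomon, determined how these parameters trade off on the worst point set. On any particular point set a much better tradeoff may be possible.

In this paper we show that on \emph{every} point set, $(1+\eps)$-spanners achieve essentially the same tradeoff as graphs with no stretch requirement at all. Let $G$ be any connected graph on $n$ points in a Euclidean space of constant dimension, or in a doubling metric. We construct a graph of weight $O(w(G))$ in which every two points are joined by a $(1+\eps)$-spanner path that has \emph{no more edges than their hop distance in $G$}. A second variant has weight $O(w(G))$, adds only $O(k)$ to the degree of $G$ and $O(n)$ to its number of edges, and turns hop distance $h$ into $O(h+\log_k n+\alpha(k))$.

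The construction also rounds fractional networks. This yields a polynomial-time algorithm that, given feasible bounds $\Delta$ and $\Lambda$, returns a $(1+\eps)$-spanner with $O(n)$ edges, degree $O(\Delta)$ and diameter $O(\Lambda+\alpha(\Delta))$, whose weight is within a constant factor of the lightest graph with degree $\Delta$ and diameter $\Lambda$.
\end{abstract}

\section{Introduction}

\subsection{Euclidean Spanners}

Let $X$ be a set of $n$ points in a Euclidean space of constant dimension. In a graph $G$ on $X$ each edge weighs the distance between its endpoints. We write $w(G)$ for the total weight of $G$ and $\Delta(G)$ for its maximum degree. The ratio $w(G)/w(\MST(X))$ is the \emph{lightness} of $G$. The \emph{hop distance} $\hop_G(u,v)$ is the least number of edges in a path between $u$ and $v$, however long that path may be. The \emph{diameter} of a graph is its largest hop distance.

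A path is a \emph{$(1+\eps)$-spanner path} if its weight is at most $1+\eps$ times the distance between its ends. A \emph{$(1+\eps)$-spanner of diameter $\Lambda$} is a graph that contains such a path, with at most $\Lambda$ edges, for every pair of points.

Arya et al.\ \cite{ADMSS95} obtained constant degree, diameter $O(\log n)$ and lightness $O(\log^2 n)$. Solomon and Elkin \cite{SE} extended this to degree $O(k)$, diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log_k n\cdot\log n)$, where $\alpha$ is the inverse Ackermann function. Elkin and Solomon \cite{ES15} removed the last factor of $\log n$, matching a lower bound of Dinitz et al.\ \cite{DES10}. Recently Bhore and Milenkovi\'c \cite{BM25} obtained lightness $O(\Lambda n^{2/\Lambda})$ for a prescribed diameter $\Lambda$, using the light tree covers of \cite{CCLST25}.

These bounds are dictated by a single instance, evenly spaced points on a line. They do not tell how light a spanner of given degree and diameter can be on the point set at hand. Le et al.\ \cite{LSTTZ24} began the study of instance-optimal Euclidean spanners. Their work concerns the dependence of size and weight on $\eps$, and leaves the degree and the diameter unconstrained.

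There is an obvious lower bound for each instance: a spanner is no lighter than the lightest \emph{graph} with the same degree and diameter. We show that this bound is essentially tight, and that it is so pair by pair. Let $G$ be any connected graph on $X$.

\begin{itemize}
\item[{\bf I.}] There is a graph of weight $O(w(G))$ in which every pair $u,v$ has a $(1+\eps)$-spanner path with at most $\hop_G(u,v)$ edges (Theorem \ref{exact}).
\item[{\bf II.}] For every $k\ge2$ there is a graph of weight $O(w(G))$ and degree $\Delta(G)+O(k)$, with $|E(G)|+O(n)$ edges, in which every pair $u,v$ has a $(1+\eps)$-spanner path with $O(\hop_G(u,v)+\log_k n+\alpha(k))$ edges (Theorem \ref{degree}).
\end{itemize}

Result I loses nothing in the number of hops. Hence, for every $X$ and every $\Lambda$, the lightest $(1+\eps)$-spanner of diameter $\Lambda$ is within a constant factor of the lightest graph of diameter $\Lambda$. The absence of loss matters, since for small $\Lambda$ a few additional hops may change the optimal weight by a polynomial factor.

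In Result II with $k=\Delta(G)$, the term $\log_k n$ is dominated by the diameter of $G$. An inverse Ackermann term cannot be avoided with $O(n)$ edges \cite{CG06}, even if $G$ is a star. See Table \ref{tab} for a comparison with previous results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
 & Degree & Hops between $u$ and $v$ & Weight\\
\hline\hline
\cite{ADMSS95} & $O(1)$ & $O(\log n)$ & $O(\log^2 n)\cdot w(\MST)$\\
\cite{SE} & $O(k)$ & $O(\log_k n+\alpha(k))$ & $O(k\log_k n\log n)\cdot w(\MST)$\\
\cite{ES15} & $O(k)$ & $O(\log_k n+\alpha(k))$ & $O(k\log_k n)\cdot w(\MST)$\\
\cite{BM25} & -- & $\Lambda$ & $O(\Lambda n^{2/\Lambda})\cdot w(\MST)$\\
\hline
{\bf New, I} & -- & $\hop_G(u,v)$ & $O(w(G))$\\
{\bf New, II} & $\Delta(G)+O(k)$ & $O(\hop_G(u,v)+\log_k n+\alpha(k))$ & $O(w(G))$\\
\hline
\end{tabular}
\caption{\label{tab}\footnotesize Previous and new $(1+\eps)$-spanners. In the last two rows $G$ is an arbitrary connected graph on the points.}
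\end{table}

Both results hold in all doubling metrics. The hidden constants depend on $\eps$ and on the dimension. Our algorithms take polynomial time; we do not match the $O(n\log n)$ running time of \cite{SE,ES15}.

\subsubsection{Approximation Algorithms}

The graph $G$ need not be given. Suppose that each pair $u,v$ comes with its own hop bound $\Lambda(u,v)$. We compute a graph in which each pair has a $(1+\eps)$-spanner path with $O(\Lambda(u,v))$ edges, and whose weight is within a constant factor of the lightest graph that meets the bounds. For a uniform bound we can also control the degree and the number of edges (Corollaries \ref{demands} and \ref{all}). Unlike Result I, these algorithms do relax the hop bounds.

Hop-bounded network design has mostly been studied without a stretch requirement. See \cite{AFH05,KP09,BHM22} for rooted trees in metrics, and \cite{HHZ21} for polylogarithmic bicriteria guarantees in general graphs.

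\subsubsection{Worst-Case and Random Point Sets}

Order $X$ along a Hamiltonian path of weight at most $2w(\MST(X))$, and let $G$ be any construction for the line metric of this path. Result I shows that every worst-case tradeoff between diameter and lightness on the line carries over to doubling metrics, with exactly the same diameter. Likewise, Result II and the 1-dimensional construction of \cite{SE} give the tradeoff of \cite{ES15}.

Other instances are cheaper. For random points in the unit square we get degree $O(k)$, diameter $O(\log_k n+\log\log n)$ and lightness $O(1)$, for every $k$ (Corollary \ref{random}). The lightness bound of \cite{SE} for such points is $O(k\log_k n)$.

\subsection{Our and Previous Techniques}

The constructions of \cite{SE,BM25} cover the metric by a few trees and shortcut each tree. The shortcuts do not depend on $G$, and so they cannot be charged to it. We work with a hierarchy of nets and cross edges, as in \cite{GGN04,CGMZ05}, but we buy cross edges only at selected locations and scales.

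We buy them near every edge of $G$, at all scales up to a constant times its length. We also buy them wherever the point set does not look like a subset of a line. The total size of the latter places is $O(w(\MST(X)))$. This is a qualitative form of Jones's traveling salesman theorem \cite{Jon90}; see David and Schul \cite{DS21} for a sharp version for doubling curves. We prove the form that we need directly.

At all other places the point set resembles a line and the edges of $G$ are short. A path of $G$ that goes from one side of such a place to the other must pass through it, in many small steps. These steps pay for the hops of the spanner path.

The difficulty is that a path of $G$ between $u$ and $v$ need not pass between them. It may leave to the left and return from the right. But then it passes every \emph{other} pair in the same line-like stretch, and those pairs can charge their hops to it. So, for each stretch and each scale, it suffices to buy cross edges for a single such pair, the one with the fewest hops.

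We use two known results as black boxes: spanners of constant lightness, and, for Result II only, the 1-spanners for tree metrics of \cite{SE}.

\subsection{Structure of the Paper}

Section \ref{sec2} presents the construction for fractional networks. We outline the scheme (Section \ref{scheme}), study line-like neighborhoods (Section \ref{flatsec}), select the edges (Section \ref{select}) and build the spanner paths (Section \ref{routes}). In Section \ref{sec3} we derive the results stated above.

\subsection{Preliminaries}

A metric is \emph{doubling} if every ball can be covered by $O(1)$ balls of half its radius. In such a metric a ball of radius $O(r)$ contains $O(1)$ points with pairwise distances at least $r$. The closed ball of radius $r$ around $x$ is denoted by $B(x,r)$.

\begin{theorem}[Gottlieb \cite{Got15}; for Euclidean spaces, \cite{DN94}]\label{light}
For any doubling metric and any constant $\delta>0$, a $(1+\delta)$-spanner of lightness $O(1)$ can be built in polynomial time.
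\end{theorem}

\begin{theorem}[Solomon and Elkin \cite{SE}]\label{tree}
Let $T$ be an $n$-vertex tree and let $k\ge2$. One can add $O(n)$ edges to $T$ in polynomial time, so that the degree is $\Delta(T)+O(k)$ and every two vertices are joined by a path of $O(\log_k n+\alpha(k))$ edges whose vertices form a subsequence of their path in $T$.
\end{theorem}

\section{Spanners from Fractional Networks}\label{sec2}

\subsection{The Basic Scheme}\label{scheme}

Fix an integer $\beta$ for which $\delta=2\cdot4^{-\beta}$ is at most $1/200$ and at most a sufficiently small absolute constant times $\eps$. Set $\theta=\delta/10$. It suffices to achieve stretch $1+O(\delta)$. In bounds on the length of a path, the $O$-notation hides only absolute constants.

Let $G_0$ be the spanner of Theorem \ref{light}, and let $d$ be its shortest-path metric. The metric $d$ is doubling, dominates the original metric, and exceeds it by a factor of at most $1+\delta$. We may therefore work with $d$. A \emph{geodesic} is a shortest path in $G_0$. We scale $d$ so that all distances are at least $10^4/\delta$.

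\paragraph{Flows.}
The input is a capacity $z_e\ge0$ for each pair $e$ of points, with $z_e\ge1$ on the edges of $G_0$. Its weight is $w(z)=\sum_e z_e\,d(e)\ge w(\MST(X))$. A \emph{flow} from $u$ to $v$ is a random simple path from $u$ to $v$ that contains each $e$ with probability at most $z_e$.

For each ordered pair fix a flow $P_{uv}$ that minimizes the expected number of edges, and let $h(u,v)=h(v,u)$ be this minimum. It is found by a minimum-cost flow computation. The expected number of vertices of $P_{uv}$ is at most $2h(u,v)$. If $z\ge1$ on the edges of a graph $G$, then $h(u,v)\le\hop_G(u,v)$.

\paragraph{Nodes.}
Let $r_i=4^i$. Set $N_i=X$ for $i\le0$. For $i\ge1$ let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances at least $r_i$. We stop at the first $i$ for which $r_i$ exceeds the diameter of $X$.

A \emph{node} is a pair $\nu=(c,i)$ with $i\ge0$ and $c\in N_i$. It has \emph{center} $c$, \emph{level} $i$ and \emph{size} $r_i$. Its parent is $(c',i+1)$, where $c'$ is a point of $N_{i+1}$ nearest to $c$. The nodes form a rooted tree. The center of the level-$i$ ancestor of $(x,0)$ is denoted by $x^i$. Note that $d(x,x^i)<4r_i/3$.

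The \emph{window} of $\nu=(c,i)$ is $W(\nu)=B(c,1000r_i)$. An edge is \emph{long for $\nu$} if it has an endpoint in $W(\nu)$ and length at least $\theta r_i$. The node is \emph{flat} if, for some $o\in W(\nu)$, the function $g=d(o,\cdot)$ satisfies
\begin{equation}\label{flat}
d(x,x')-\theta r_i\;\le\;|g(x)-g(x')|\;\le\;d(x,x')\qquad\text{for all }x,x'\in W(\nu).
\end{equation}
We call $g$, and any translate or reflection of it, a \emph{coordinate} of $\nu$.

The \emph{clique} of $\nu$ is the complete graph on $N_{i-\beta}\cap W(\nu)$. Its weight is $O(r_i)$. Our spanner consists mainly of the cliques of a set of nodes of total size $O(w(z))$.

\subsection{Flat Nodes}\label{flatsec}

\begin{lemma}\label{packing}
The total size of the non-flat nodes is $O(w(\MST(X)))$.
\end{lemma}

\begin{proof}
View the edges of $G_0$ as continuous segments. A \emph{$\rho$-skeleton} is a finite tree $\Gamma$, also with continuous edges, together with a non-expanding map into $G_0$ whose image passes within distance $\rho$ of every point of $X$. Let $\Phi(\rho)$ be the infimum of the lengths of $\rho$-skeletons. The function $\Phi$ is non-increasing, and is at most $w(\MST(X))$.

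Fix a level $i$, and set $\rho=\theta r_i/15$ and $\lambda=10^4r_i$. The levels at which $X$ has diameter at most $10\lambda$ contain $O(1)$ nodes in total, each of size $O(w(\MST(X)))$. So assume that the diameter is larger. Choose a set $F$ that contains a constant fraction of the non-flat nodes of level $i$, with centers more than $10\lambda$ apart. We show that
\begin{equation}\label{drop}
\Phi(5\lambda)\le\Phi(\rho)-\rho|F|/2 .
\end{equation}
Since $\lambda/\rho$ is a constant, summing (\ref{drop}) over all levels gives $O(1)$ telescoping sums, and the lemma follows.

Let $\Gamma$ be a $\rho$-skeleton. For each $\nu\in F$ choose $q\in\Gamma$ whose image is within $\rho$ of the center of $\nu$, and root $\Gamma$ at $q$. An \emph{exit} of $\nu$ is a point of $\Gamma$ at depth $\lambda$ that has a descendant at depth $2\lambda$. There is at least one exit, by the assumption on the diameter. The \emph{core} of $\nu$ is what remains of $\Gamma$ after removing the proper descendants of the exits. It lies within distance $2\lambda$ of $q$, and so the cores are pairwise disjoint. The analysis splits into two cases.

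\smallskip\noindent\emph{Case 1: At least $|F|/2$ cores have three or more exits.}
Cut $\Gamma$ at the exits of these cores. The resulting parts are arranged in a tree, in which these cores have degree at least three. Hence at least $|F|/2$ parts are leaves. Each leaf part consists of all the descendants of one exit, and has height at least $\lambda$. Delete from each leaf part the points of height less than $\lambda$. This saves length at least $\lambda|F|/2$, and every deleted point is within $\lambda$ of the remaining tree.

\smallskip\noindent\emph{Case 2: At least $|F|/2$ cores have one or two exits.}
We process these cores one by one. Each time we delete the core except for its exits, and reconnect the tree. Every deleted point is within $3\lambda$ of an exit, so the result is a $5\lambda$-skeleton. It remains to save length $\rho$ for each core. If there is one exit, no reconnection is needed and we save at least $\lambda$. So let the core of $\nu$ have two exits $a,a'$, at distance $L$ in $\Gamma$. Its length is at least $\lambda+L/2$.

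Suppose first that some point of $W(\nu)$ is within $\rho$ of the image of a point $q'$ of the original tree outside this core. The images of $q$ and $q'$ are at most $\lambda/5$ apart, so $q'$ lies in no core. After the deletion, $q'$ is in the component of one exit, say $a$. We can reconnect either by a new segment from $a'$ to $a$, of length at most $L$, or by one from $a'$ to $q'$, of length at most $1.2\lambda$. The cheaper choice costs at most $L/2+0.6\lambda$, and we save $0.4\lambda$.

Otherwise every point of $W(\nu)$ is within $\rho$ of the image of the core. Reconnect $a$ and $a'$ by a segment whose length is the distance between their images. Suppose that this saves less than $\rho$. Then the part of the core off the $a$--$a'$ path has length less than $\rho$, and the map shrinks distances along this path by less than $\rho$. Assign to each $x\in W(\nu)$ the position $t(x)$ of a point on the path whose image is within $2\rho$ of $x$. Then $|t(x)-t(x')|$ differs from $d(x,x')$ by at most $5\rho$. If $o$ minimizes $t$, then $d(o,\cdot)$ satisfies (\ref{flat}) with error $15\rho=\theta r_i$. Thus $\nu$ is flat, a contradiction.

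The new segments are attached outside all the other cores, so the operations do not interfere with each other. This proves (\ref{drop}).
\end{proof}

The next lemma shows that a point that is surrounded by flat nodes over a range of levels has two well-defined sides throughout this range.

\begin{lemma}\label{sides}
Let $y\in X$ and $i<m$. For each $j$ with $i<j\le m$, let $\nu_j$ be a flat node of level $j$ whose center is within $20r_j$ of $y$. The points of $A=\{x: r_i/2\le d(x,y)\le500r_m\}$ can be given signs with the following properties.
\begin{enumerate}
\item Let $x,x'\in A$, $s=d(x,y)$ and $s'=d(x',y)$, with $s/10\le s'\le s$. If the signs are equal, then $d(x,x')\le s-s'+s/100$. If they are opposite, then $d(x,x')\ge s+s'-s/100$.
\item Let $Q$ be a path in $B(y,500r_m)$ with no edge that is long for some $\nu_j$. If $Q$ lies in $A$, then all its vertices have the same sign. If the ends of $Q$ lie outside $B(y,r_i)$ and have opposite signs, then at least $1/(8\theta)$ vertices of $Q$ lie in $B(y,r_i)$.
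\end{enumerate}
\end{lemma}

\begin{proof}
For every $s\in[r_i/2,500r_m]$ there is an index $j$, $i<j\le m$, with $r_j/8\le s\le500r_j$. For this index $B(y,s)\subseteq W(\nu_j)$ and $\theta r_j\le s/250$.

We assign the signs in order of distance from $y$. Let $x$ be the next point, let $s=d(x,y)$, and let $g$ be a coordinate of the corresponding $\nu_j$ with $g(y)=0$. Consider two points whose distances from $y$ lie in $[s/10,s]$. By (\ref{flat}), the distance between them is within $s/125$ of the difference of these distances if $g$ has the same sign on both, and within $s/125$ of their sum otherwise. In particular, $g$ has the same sign on both exactly when they are closer to each other than the farther one is to $y$.

By the first assertion, the signs already assigned in this range obey the same criterion. So, after reflecting $g$ if necessary, they agree with the signs of $g$. Giving $x$ the sign of $g(x)$ preserves the first assertion.

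An edge of $Q$ with both endpoints in $A$, the farther one at distance $s$ from $y$, has length at most $s/250$. Its endpoints therefore have equal signs. It follows that if the ends of $Q$ have opposite signs, then $Q$ comes within $r_i/2$ of $y$. Every edge of $Q$ with an endpoint in $B(y,r_i)$ is shorter than $\theta r_{i+1}=4\theta r_i$, and the bound on the number of vertices follows.
\end{proof}

\subsection{Selecting the Edges}\label{select}

The spanner $H=H(z)$ has three kinds of edges.

\paragraph{Marked nodes.}
The \emph{load} of a node is the total capacity of the edges that are long for it. An edge $e$ is long for $O(1)$ nodes at each level $i$ with $r_i\le d(e)/\theta$, and for no other node. Hence the sum of size times load, over all nodes, is $O(w(z))$.

Let $Y(\nu)$ be the total load of $\nu$ and its ancestors. For $U\in[0,1/8)$, \emph{mark} the root, the non-flat nodes, and every other node $\nu$ for which the interval $(Y(\mathrm{parent}(\nu)),Y(\nu)]$ meets $U+\frac18\mathbb Z$. For a uniformly random $U$, the last rule applies to $\nu$ with probability at most eight times its load. By Lemma \ref{packing}, we can fix $U$ so that the marked nodes have total size $O(w(z))$. We add their cliques to $H$.

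A descending path of unmarked nodes has total load less than $1/8$. Consequently:
\begin{itemize}
\item[(M1)] An unmarked node is flat, and no edge of $G_0$ is long for it.
\item[(M2)] Given a descending path of unmarked nodes, any flow contains an edge that is long for one of them with probability less than $1/8$.
\end{itemize}
A point is \emph{served at level $i$} if it is within $30r_i$ of the center of a marked node of level $i$.

\paragraph{Detours.}
The \emph{level} of an ordered pair $(u,v)$ is the index $I$ with $4r_I\le d(u,v)<16r_I$. Suppose that $(u^I,I)$ is unmarked. Its lowest marked ancestor is the \emph{anchor} of the pair; let $M$ be the level of the anchor. A path from $u$ to $v$ \emph{escapes} if it leaves $B(u,100r_M)$, and its first and last vertices outside this ball are at least $100r_M$ apart. The pair is a \emph{detour} if $P_{uv}$ escapes with probability at least $1/2$.

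Among the detours with a given anchor and a given level $I$, we \emph{choose} one pair $(u_0,v_0)$ that minimizes $h$, and add the clique of $(u_0^I,I)$ to $H$. (This node is not regarded as marked.) An anchor of level $M$ causes weight $\sum_{I<M}O(r_I)=O(r_M)$, so these cliques weigh $O(w(z))$ in total.

\paragraph{Stations.}
Fix a level $J$ such that the edges of length at least $r_J/2$ have total capacity $Z_J\ge1/2$. For $x\in X$, let $\rho_J(x)$ be the least radius for which those of these edges that touch $B(x,\rho_J(x))$ have capacity at least $1/2$. As in the rounding of facility location programs \cite{STA97}, scan the points by non-decreasing $\rho_J$. Make a point a \emph{$J$-station} if its ball is disjoint from the balls of the earlier $J$-stations.

Every point $x$ is within $2\rho_J(x)$ of a $J$-station, and there are at most $4Z_J$ such stations. For every $0\le j\le J$, we join each $J$-station to all points of $N_j$ within distance $10^4r_j/\delta$ of it. This costs $O(r_J)$ per station, and $\sum_J O(r_JZ_J)=O(w(z))$ in total.

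\medskip
Altogether, $w(H)=O(w(z))$.

\subsection{Constructing the Spanner Paths}\label{routes}

\subsubsection{Subdividing a Geodesic}

\begin{lemma}\label{subdiv}
Let $4r_I\le d(u,v)\le16r_I$, and suppose that $u$ is not served at level $I$. Let $\gamma$ be a geodesic from $u$ to $v$. There are points $u=p_0,p_1,\dots,p_q=v$, levels $i_1,\dots,i_q$ in $[\beta,I-1]$, and vertices $y_1,\dots,y_q$ of $\gamma$ with the following properties.
\begin{enumerate}
\item The point $p_{t-1}$ is served at level $i_t$, and $d(p_{t-1},p_t)\le17r_{i_t}$. Both points belong to $N_{i_t-\beta}\cup\{u,v\}$.
\item We have $\sum_t d(p_{t-1},p_t)\le(1+\delta)d(u,v)$ and $\sum_t r_{i_t}\le d(u,v)$. The sequence $I,i_1,\dots,i_q,I$ has total variation at most $4q$.
\item The balls $B_t=B(y_t,r_{i_t})$ are disjoint, and lie in $\{x: r_{i_1}/2\le d(u,x)<d(u,v)\}$.
\item The nodes $(y_t^j,j)$, $i_t<j\le I$, are unmarked. If Lemma \ref{sides} is applied to $y_t$ with these nodes, possibly followed by further unmarked nodes, then $u$ and $v$ receive opposite signs.
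\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=d(u,\cdot)$. A \emph{piece of level $i$} is a pair $(p,p')$ of points of $N_{i-\beta}\cup\{u,v\}$, each within $\delta r_i$ of a vertex of $\gamma$, with $4r_i\le f(p')-f(p)\le16r_i$. A piece satisfies
\begin{equation}\label{piece}
d(p,p')\le f(p')-f(p)+4\delta r_i\le(1+\delta)(f(p')-f(p)).
\end{equation}
We start with the piece $(u,v)$ of level $I$. A piece $(p,p')$ of level $i$ is \emph{final} if $p$ is served at level $i$. Otherwise we split it as follows.

The node $(p^i,i)$ is unmarked. By (M1), the edges of $\gamma$ that touch its window are shorter than $\theta r_i$. By our scaling this implies $i>\beta$, so the process terminates. Divide $[f(p),f(p')]$ into at least two equal parts, of length between $8r_{i-1}$ and $12r_{i-1}$. For each division point take a vertex $y$ of $\gamma$ with $f(y)$ within $\theta r_i$ of it, and insert the point $y^{i-1-\beta}$. This point is within $\delta r_{i-1}$ of $y$. Consecutive values of $f$ now differ by at least $4r_{i-1}$ and at most $16r_{i-1}$.

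To obtain pieces of level $i-1$, we must check that $p$ and $p'$ are also within $\delta r_{i-1}$ of $\gamma$. Let $x$ be one of them, with $x\ne u,v$. Then $4r_i\le f(x)\le f(v)-4r_i$. Take vertices $y_-,y_+$ of $\gamma$ with $f(y_\pm)$ within $\theta r_i$ of $f(x)\pm2r_i$, and let $g$ be a coordinate of $(p^i,i)$. Both vertices are within $2.1r_i$ of $x$, and they are at least $3.9r_i$ apart. So $g(x)$ lies between $g(y_-)$ and $g(y_+)$. Along $\gamma$ from $y_-$ to $y_+$, the function $g$ changes in steps smaller than $\theta r_i$. By (\ref{flat}), some vertex of $\gamma$ is within $2\theta r_i\le\delta r_{i-1}$ of $x$, as required.

Let $(p_{t-1},p_t)$ be the final pieces, in order, and let $i_t$ be their levels. They are the leaves of a recursion tree with fewer than $2q$ edges, and a traversal of this tree bounds the variation of the levels. Together with (\ref{piece}), this proves the first two assertions.

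Let $y_t$ be a vertex of $\gamma$ with $f(y_t)$ within $r_{i_t}/2$ of the middle of $[f(p_{t-1}),f(p_t)]$. It exists because the parent piece was split. On $B_t$ the values of $f$ lie in this interval, at distance at least $r_{i_t}/2$ from its ends. This proves the third assertion.

For $i_t<j\le I$, the vertex $y_t$ is within $17r_j$ of the first point of a non-final piece of level $j$. Hence $(y_t^j,j)$ is unmarked. Walk from $y_t$ along $\gamma$ in both directions, to the first vertices at distance at least $r_{i_t}/2$. The distance between these two vertices is the sum of their nearly equal distances from $y_t$, so their signs are opposite. By (M1) and Lemma \ref{sides}, the signs do not change on the way from them to $u$ and to $v$.
\end{proof}

Next, we bound the number of pieces. Call a pair $(u,v)$ of level $I$ \emph{direct} if $u$ is served at level $I$, or if $d(u,u_0)\le100r_I$ for some chosen detour $(u_0,v_0)$ of level $I$.

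\begin{lemma}\label{cross}
If the pair $(u,v)$ of level $I$ is not direct, then Lemma \ref{subdiv} yields $q\le64\theta\cdot h(u,v)$ pieces.
\end{lemma}

\begin{proof}
Let $M$ be the level of the anchor of $(u,v)$. If $(u,v)$ is not a detour, set $(u_0,v_0)=(u,v)$. Otherwise let $(u_0,v_0)$ be the chosen detour with the same level and anchor. In both cases $h(u_0,v_0)\le h(u,v)$ and $d(u,u_0)\le4r_M$. Write $P=P_{u_0v_0}$.

We show that for each $t$, with probability at least $1/4$, the path $P$ has at least $1/(8\theta)$ vertices in $B_t$. As the balls are disjoint, this gives $q/(32\theta)\le2h(u,v)$.

Apply Lemma \ref{sides} to $y=y_t$, with the nodes $(y^j,j)$ for $i_t<j\le I$ and $(u^j,j)$ for $I<j<M$. The signs are defined up to distance $500r_{M-1}=125r_M$ from $y$, and $d(y,u_0)\le9r_M$. The nodes form two descending paths of unmarked nodes. By (M2), with probability at least $3/4$ no edge of $P$ is long for any of them. In this case call $P$ \emph{good}.

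Suppose that a good $P$ leaves $B(u_0,100r_M)$, and let $x_1,x_2$ be its first and last vertices outside this ball. Their distances from $y$ lie in $[91r_M,110r_M]$. If their signs are equal then $d(x_1,x_2)\le21r_M$, and otherwise $d(x_1,x_2)\ge180r_M$. So $P$ escapes exactly when these signs are opposite. The prefix $P_1$ from $u_0$ to $x_1$ and the suffix $P_2$ from $x_2$ to $v_0$ lie in $B(y,110r_M)$.

\smallskip\noindent\emph{Case 1: $(u,v)$ is not a detour.}
With probability at least $1/4$, the path $P$ is good and does not escape. Its ends $u,v$ have opposite signs, by Lemma \ref{subdiv}. Either $P$ stays in $B(u,100r_M)$, or $x_1$ and $x_2$ have equal signs, and then one of $P_1,P_2$ has ends of opposite signs.

\smallskip\noindent\emph{Case 2: $(u,v)$ is a detour.}
With probability at least $1/4$, the path $P$ is good and escapes, so $x_1$ and $x_2$ have opposite signs. Since $(u,v)$ is not direct, $d(y,u_0)\ge84r_I$, whereas $d(u_0,v_0)<16r_I$. So $u_0$ and $v_0$ lie outside $B_t$ and have equal signs. Again one of $P_1,P_2$ has ends of opposite signs.

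\smallskip
In both cases the second assertion of Lemma \ref{sides} provides the required vertices.
\end{proof}

\subsubsection{Reaching the Nets}\label{ascents}

Fix a pair $u,v$ and a level $J\ge0$ with $d(u,v)>20r_J$. Write $P=P_{uv}$, and let $\mu(S)$ be the expected number of vertices of $P$ in a set $S$. An \emph{ascent to level $J$} is a path in $H$ from $u$ to a point of $N_J\cap B(u,14r_J)$. For $J=0$ the empty path is an ascent.

For $J>0$ we describe three kinds of steps. Each extends an arbitrary ascent to a certain lower level into an ascent to level $J$, and adds length at most $20r_J$. Hence an ascent built recursively from these steps has length $O(r_J)$. One of the first two kinds is always available.

\paragraph{A single step.}
Suppose that $u$ is served at level $J$. The end of an ascent to level $J-1$ and the point $u^J$ lie in the clique of the serving node. We add the edge between them.

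\paragraph{A flat step.}
Suppose that $u$ is not served at level $J$. Write $r=r_J$, and let $g$ be a coordinate of the unmarked node $\nu=(u^J,J)$ with $g(u)=0$. Let $x$ be the first vertex of $P$ outside $B(u,20r)$. By (M2), after reflecting $g$ if necessary, the following event $\mathcal E$ has probability at least $7/16$: no edge of $P$ is long for $\nu$, and $19r<g(x)<21r$.

Some path in this event has a vertex before $x$ at which $g$ is within $\theta r$ of $10r$. Fix such a vertex, and let $c\in N_J$ be the center of its level-$J$ ancestor. Then $7r<g(c)<13r$ and $7r<d(u,c)<14r$. Apply Lemma \ref{subdiv} to $u$, $c$ and the level $J$. Take an ascent to level $i_1$, and continue from its end through $p_1,\dots,p_q=c$. By the first assertion of that lemma, each of these $q$ edges lies in the clique of a marked node.

\paragraph{A jump.}
Suppose that $0\le j<J$ and $\mu(\{x:r_j<d(u,x)\le r_J\})\le1/2$. With probability at least $1/2$, the path $P$ has no vertex in this annulus, and so it has an edge from $B(u,r_j)$ to the outside of $B(u,r_J)$. Thus $\rho_J(u)\le r_j$, and some $J$-station is within $2r_j$ of $u$. We extend an ascent to level $j$ by two edges, to this station and from it to $u^J$.

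\begin{lemma}\label{flatsteps}
The flat steps of an ascent contribute at most $256\theta\cdot h(u,v)$ edges in total.
\end{lemma}

\begin{proof}
Consider one flat step and one of its vertices $y=y_t$. Apply Lemma \ref{sides} with the nodes $(y^j,j)$, $i_t<j\le J$. By (M2), with probability at least $7/16-1/8>1/4$ the event $\mathcal E$ holds and no edge of $P$ is long for these nodes. We claim that in this case $u$ and $x$ have opposite signs. Since $y$ lies on a geodesic from $u$ to $c$, we have $-\theta r\le g(y)\le g(c)+\theta r$.

If $g(y)\ge3r$, then $d(u,y)\in[3r,14r]$ and $d(x,y)\in[5r,19r]$. Equal signs would give $d(u,x)<17r$, which is false. If $g(y)<3r$, then $d(c,y)\in[4r,14r]$, $d(x,y)\in[16r,22r]$ and $d(c,x)<15r$. So $x$ has the sign of $c$, which by Lemma \ref{subdiv} is opposite to that of $u$. This proves the claim.

By Lemma \ref{sides}, applied to the prefix of $P$ that ends at $x$, we get $\mu(B_t)\ge1/(32\theta)$. Hence
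\[
q\le32\theta\cdot\mu(\{x:r_{i_1}/2\le d(u,x)\le14r_J\}).
\]
The integer intervals $[i_1,J]$ of different flat steps have positive lengths and disjoint interiors. Since $\log_4 28<3$, each point lies in at most four of these annuli. The lemma follows from $\mu(X)\le2h(u,v)$.
\end{proof}

\subsubsection{The Complete Path}\label{complete}

Let $(u,v)$ be a pair of level $I$. By our scaling, $I\ge\beta$. If the pair is direct, set $q=1$ and $i_1=I$. Otherwise apply Lemma \ref{subdiv}. Take an ascent from $u$ to level $i_1-\beta$, and an ascent from $v$ to level $i_q-\beta$. Join their ends through $p_1,\dots,p_{q-1}$. Each of these $q$ edges lies in a clique of $H$, by Lemma \ref{subdiv} or by the definition of a direct pair. We call the result a \emph{route}.

The ascents have length $O(r_{I-\beta})=O(\delta)\,d(u,v)$. Hence the route has length $(1+O(\delta))\,d(u,v)$. By Lemmas \ref{cross} and \ref{flatsteps}, apart from the single steps and the jumps, its number of edges is at most
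\begin{equation}\label{count}
1+64\theta\cdot h(u,v)+2\cdot256\theta\cdot h(u,v)\;\le\;1+0.3\,h(u,v).
\end{equation}

To bound the remaining edges, plan each ascent from the top down, in rounds. A round that starts at level $J$ finds the least $j\in[0,J]$ with $\mu(\{x:r_j<d(u,x)\le r_J\})\le1/2$. It uses a jump from $j$ to $J$ if $j<J$. If $j>0$, it also uses a single or flat step into level $j$, and the next round starts at a level below $j$.

In each round with $j>0$, the annulus $\{x:r_{j-1}<d(u,x)\le r_J\}$ has $\mu$-measure greater than $1/2$. These annuli are disjoint. So there are at most $4h(u,v)+1$ rounds, and each has at most three edges that are not counted in (\ref{count}).

Finally, the number of nodes is polynomial in the input size, and only polynomially many values of $U$ need to be tried. We have proved the following theorem.

\begin{theorem}\label{fractional}
For any doubling metric, any constant $\eps>0$ and any capacities $z$ as in Section \ref{scheme}, one can build in polynomial time a graph of weight $O(w(z))$ in which every pair $u,v$ has a $(1+\eps)$-spanner path with $O(h(u,v))$ edges.
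\end{theorem}

\section{Euclidean and Doubling Spanners}\label{sec3}

Let $G$ be a connected graph on $X$, and let $z$ be the indicator of the edges of $G\cup G_0$. By Theorem \ref{light}, $w(z)=O(w(G))$. Observe that an endpoint of an edge $e$ of $G$ is a $J$-station for every level $J$ with $r_J\le2d(e)$, because its radius $\rho_J$ is zero.

\subsection{Spanners with No Loss in Hops}\label{noloss}

In this section we show that $G\cup H(z)$ has the properties of Result I. Let $u,v\in X$ and $D=d(u,v)$, and take a path between them in $G$ with $\hop_G(u,v)$ edges.

First we trim this path. As long as it has $m\ge2$ edges and one of its two end edges is shorter than $\delta D/m^2$, we remove that edge. The removed edges have total length at most $\delta D\sum_{m\ge2}m^{-2}<\delta D$. Let the remaining path have $m$ edges and ends $u',v'$. Then $|d(u',v')-D|\le\delta D$. The removed edges belong to $G$, so it suffices to join $u'$ and $v'$ by at most $m$ edges of total length $(1+O(\delta))D$.

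If $m=1$, we use the remaining edge. Otherwise each of $u',v'$ is incident to an edge of $G$ of length at least $\delta D/m^2$. There are two cases.

\smallskip\noindent\emph{Case 1: $2\le m<32$.}
Let $j$ be the largest level with $r_j\le\delta D/1024$. It exists by our scaling. Both $u'$ and $v'$ are $j$-stations, and both are within $2D\le10^4r_j/\delta$ of $(u')^j$. The two-edge path through $(u')^j$ has length $(1+O(\delta))D$.

\smallskip\noindent\emph{Case 2: $m\ge32$.}
We use a route between $u'$ and $v'$, but plan its ascents without jumps. Going down from the top, we use single and flat steps until we arrive at a level $J$ with $r_J\le2\delta D/m^2$, or at level $0$. In the former case $u'$ is a $J$-station, and its edge to $(u')^J$ is an ascent to level $J$. We treat $v'$ in the same way.

The top level $J$ of each ascent satisfies $r_J\le\delta D/4$. So each ascent has at most $\log_2m$ single steps, and at most one station edge. Since $h(u',v')\le m$, (\ref{count}) shows that the route has at most
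\[
1+0.3m+2(\log_2m+1)\le m
\]
edges.

\begin{theorem}\label{exact}
For any connected graph $G$ on the points of a doubling metric and any constant $\eps>0$, there is a graph of weight $O(w(G))$ in which every pair $u,v$ has a $(1+\eps)$-spanner path with at most $\hop_G(u,v)$ edges. It can be built in polynomial time.
\end{theorem}

\subsection{Spanners with Low Degree}

The graph $H(z)$ may have large degrees, since a point may be a net point at many levels and may be adjacent to many stations. In this section we move its edges to suitable representatives.

The \emph{cluster} of a node $(c,j)$ is $\{x:x^j=c\}$. It has diameter at most $4r_j$. It contains $B(c,r_j/6)$, because for $j\ge1$ and $x$ in this ball we have $d(x^{j-1},c)<r_j/2$.

The distinct clusters form a tree $T$ under inclusion. It has $n$ leaves, and each internal vertex has at least two and at most $O(1)$ children. As in \cite{ADMSS95}, each cluster passes one of its points up the tree, and each internal cluster takes as its representative another of the points passed to it. A leaf represents itself. Thus each point represents at most two clusters. An edge between two nodes or clusters will stand for the edge between the corresponding representatives.

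For $x\in X$, let $J(x)$ be the largest level $J$ such that $x$ is incident to an edge of $G$ of length at least $r_J/2$. We add the following edges to $G$.

\begin{itemize}
\item \emph{Cross edges.} For each edge $(p,p')$ in the clique of a level-$i$ node that was added to $H(z)$, join the nodes $(p,i-\beta)$ and $(p',i-\beta)$. (By our scaling, cliques of level below $\beta$ have no edges.) For each $x$ and $j\le J(x)$, join $(x^j,j)$ to all the level-$j$ nodes within distance $10^4r_j/\delta$.
\item \emph{Columns.} If a node $(p,j)$ is an end of a cross edge, or equals $(x^j,j)$ with $j\le J(x)$, add the path $(p,j),(p,j-1),\dots,(p,0)$.
\item \emph{Shortcuts.} Apply Theorem \ref{tree} to $T$. For each $x$, consider the path in $T$ from $\{x\}$ to the cluster of $(x^{J(x)},J(x))$. Direct upwards the edges of the resulting graph that have both ends on this path, and keep a breadth-first search tree of them, rooted at $\{x\}$.
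\end{itemize}

First, we bound the weight. A cross edge at level $j$ weighs $O(r_j)$, and so does a column that starts at level $j$. In the search tree of $x$, each cluster is entered by one edge, which is no longer than the diameter of the cluster. So each clique of level $i$ causes weight $O(r_i)$, and each point $x$ causes weight $O(r_{J(x)})$. The total is $O(w(G))$.

Next, we bound the degree. The column edges are edges of $T$, and the shortcuts have degree $O(k)$. A cluster corresponds to the nodes $(c,j)$ for a single center $c$ and an interval of levels $j$; let $j_1$ be the last of them. A cross edge at $(c,j)$ leads to a center outside the cluster, at distance $O(r_j)$ from $c$. Since the cluster contains $B(c,r_{j_1}/6)$, we get $j\ge j_1-O(1)$. Hence each cluster has $O(1)$ cross edges. We have thus added $O(k)$ to the degree, and $O(n)$ edges.

Finally, we adapt the paths of Section \ref{noloss}. The trimming and the case $m=1$ are unchanged. For $j\le J(x)$, the shortcuts lead from $x$ to $(x^j,j)$ by $O(\log_kn+\alpha(k))$ edges of total length $O(r_j)$. In Case 1 we use two such paths, and the cross edge between $((u')^j,j)$ and $((v')^j,j)$.

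In Case 2 we replace the two station edges by such paths, and each clique edge by its cross edge. Consecutive edges now end at nodes with the same center, and we connect these nodes along the column of the higher one.

A clique edge of level $i$, together with its columns, becomes longer by $O(r_{i-\beta})=O(\delta r_i)$. By Lemma \ref{subdiv}, these $r_i$ sum to $O(D)$ over the route, so the stretch remains $1+O(\delta)$. The number of column edges is at most the total variation of the levels along the route. By Lemma \ref{subdiv}, a subdivision into $q$ pieces contributes at most $4q$ to this variation, and each passage between two parts of the route contributes a further $O(1)$. So there are $O(m)$ column edges.

\begin{theorem}\label{degree}
For any connected graph $G$ on the points of an $n$-point doubling metric, any constant $\eps>0$ and any $k\ge2$, there is a graph with weight $O(w(G))$, degree $\Delta(G)+O(k)$ and $|E(G)|+O(n)$ edges, in which every pair $u,v$ has a $(1+\eps)$-spanner path with $O(\hop_G(u,v)+\log_kn+\alpha(k))$ edges. It can be built in polynomial time.
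\end{theorem}

\subsection{Applications}

Suppose that we are given a bound $\Lambda(u,v)\in\{1,\dots,n-1\}$ for each pair. Minimize $w(z)$, subject to the existence of a unit flow between each pair $u,v$ that respects the capacities $z$ and whose values on the edges sum to at most $\Lambda(u,v)$. This is a linear program of polynomial size, and every graph that meets the bounds is a feasible solution. We add $G_0$ to an optimal solution and apply Theorem \ref{fractional}.

\begin{corollary}\label{demands}
Given a doubling metric and hop bounds $\Lambda(u,v)$, let $W$ be the least weight of a graph $G$ with $\hop_G(u,v)\le\Lambda(u,v)$ for all pairs. One can build in polynomial time a graph of weight $O(W)$ in which every pair $u,v$ has a $(1+\eps)$-spanner path with $O(\Lambda(u,v))$ edges.
\end{corollary}

To control the degree as well, we use a standard transformation of trees (cf.\ \cite{ADMSS95,ES11}).

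\begin{lemma}\label{narrow}
For any $k\ge2$, a rooted $n$-vertex tree of depth $\ell$ in a metric can be turned into a tree of degree $O(k)$ and depth at most $\ell+\log_kn$, with at most twice its weight.
\end{lemma}

\begin{proof}
Let the mass of a vertex be the number of vertices in its subtree. For each vertex $v$, we reattach its children recursively. To attach a set $A$ of children of $v$ below a vertex $x$ (initially $x=v$), partition $A$ into $O(k)$ groups, each a singleton or of at most a $1/k$ fraction of the mass of $A$. In each group the member nearest to $v$ becomes a child of $x$, and the rest of the group is attached below this member.

The new edge of a child $y$ has length at most $2d(v,y)$. Each vertex receives children in at most two calls. The child $y$ ends up at most $1+\log_k(\mathrm{mass}(v)/\mathrm{mass}(y))$ edges below $v$, and the logarithms telescope along each path from the root.
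\end{proof}

Apply Corollary \ref{demands} with a uniform bound $\Lambda$, and take a breadth-first search tree of the output. Then apply Lemma \ref{narrow} and Theorem \ref{degree} with $k=\Delta$. If some graph has degree $\Delta$ and diameter $\Lambda$, then $\log_\Delta n=O(\Lambda)$. We obtain the following.

\begin{corollary}\label{all}
Given an $n$-point doubling metric and feasible bounds $\Delta\ge2$ and $\Lambda$, let $W$ be the least weight of a graph with degree at most $\Delta$ and diameter at most $\Lambda$. One can build in polynomial time a $(1+\eps)$-spanner with degree $O(\Delta)$, diameter $O(\Lambda+\alpha(\Delta))$, weight $O(W)$, and $O(n)$ edges.
\end{corollary}

Finally, consider $n$ points in the unit square, and build a tree by grid clustering (cf.\ \cite{CDM05}). Let $s_0=2$ and $s_{j+1}=s_j^{3/2}$. In round $j$ use a grid of side $s_j/\sqrt n$. In each cell keep one of the surviving points, and attach the others to it. Round $0$ costs $O(\sqrt n)$. Round $j+1$ costs $O((n/s_j^2)\cdot s_{j+1}/\sqrt n)=O(\sqrt{n/s_j})$. After $O(\log\log n)$ rounds a single point survives, and the tree has weight $O(\sqrt n)$.

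For random points, $w(\MST(X))=\Omega(\sqrt n)$ with high probability \cite[Lemma 15.1.6]{NS07}. Lemma \ref{narrow} and Theorem \ref{degree} now give the following.

\begin{corollary}\label{random}
Let $X$ consist of $n$ independent uniform points in the unit square, and let $2\le k\le n$. There is a $(1+\eps)$-spanner for $X$ with degree $O(k)$, diameter $O(\log_kn+\log\log n)$ and $O(n)$ edges, whose lightness is $O(1)$ with high probability.
\end{corollary}

\end{document}
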